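\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\def\R{{\mathcal R}}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}

\begin{document}
\title{Generalized Parton Distributions of the proton beyond the DGLAP region: exact covariant extension, analyticity in $x$ and longitudinal position space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diagonal overlaps of light front wave functions (LFWFs) give the Generalized Parton Distributions (GPDs) only in the DGLAP region. We diagonalize the Radon transform restricted to this region. This gives a necessary and sufficient condition for a covariant extension to exist, explicit formulas for the double distribution and the ERBL region which use only real DGLAP data, and the exact stability rate of the inversion. We then prove that positivity, covariance and analyticity in $t$ force the LFWFs and the parton distribution to be holomorphic in an explicit complex neighborhood of $0<x<1$, with optimal opening angles at both end points. For the simulated proton model of Kumar and Dahiya we obtain $H$ and $E$ for all $x$ and show that the ERBL part, which was set to zero, cannot vanish. When this region is accessible, it produces the leading diffraction fringes in longitudinal position space.
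\end{abstract}
\maketitle

\section{Introduction}

Deeply virtual Compton scattering (DVCS) resolves a single quark inside a proton and leaves the proton intact. Its amplitude is expressed through Generalized Parton Distributions (GPDs) \cite{gpd}, which depend on a momentum fraction, on the skewness and on the squared momentum transfer $t$. Their Fourier transform (FT) in the transverse momentum transfer locates the quark in the transverse plane \cite{impact}. Their FT in the skewness gives a longitudinal profile which resembles an optical diffraction pattern \cite{optics} and is still being studied \cite{blfq}.

In the DGLAP region a GPD is an overlap of light front wave functions (LFWFs) with equal parton number \cite{overlap}, and positivity is manifest \cite{pos}. Lorentz covariance, or polynomiality, also involves the ERBL region. It is manifest when the GPD is the Radon transform of a double distribution (DD) \cite{gpd,teryaev}.

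Kumar and Dahiya \cite{KD} calculated the proton GPDs $H$ and $E$ at non zero skewness, and their FTs, in a fermion--vector boson model. Following Ref.~\cite{optics}, a bound state is simulated there by differentiating the LFWFs with respect to the squared mass. Their result covers the DGLAP region. The parton number changing overlap vanishes in the model, and they note that a Lorentz invariant picture needs the remaining region as well.

Completing a DGLAP overlap is known as covariant extension. Pobylitsa \cite{pob} and Hwang and M\"uller \cite{HM} found families of GPDs and LFWFs for which it can be done. Chouika et al.\ \cite{chouika,chouika2} proved uniqueness up to terms of the $D$-term type \cite{PW} and inverted the Radon transform numerically. Dall'Olio et al.\ \cite{dallolio} showed that small skewness suffices for uniqueness. M\"uller \cite{muller} and Gabdrakhmanov, M\"uller and Teryaev \cite{GMT} derived inversion formulas which use the continuation of the DGLAP GPD to complex arguments. These works give constructions and uniqueness. To our knowledge, it has not been determined which DGLAP functions can be extended, or what the existence of an extension implies for the LFWFs.

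In the present work we address both questions and then complete the model of Ref.~\cite{KD}. Section III gives the existence criterion and the solution. A projective map reduces the problem to the Radon transform on a quadrant, whose relation to the Mellin transform is known from mathematical economics \cite{econ}. Section IV shows that analyticity of the LFWFs in the momentum fraction, an input in Ref.~\cite{muller}, is forced in an explicit domain. Under the hypotheses stated there, this proves on $0<x<1$ a strong form of the smoothness of parton distributions conjectured by H\"anninen \cite{hanninen}. Sections V and VI give the complete GPDs of the model and their behavior in position space.

\section{Kinematics of DVCS and double distributions}

Let $M$ be the proton mass, and let $x$ and $\xi$ be the symmetric momentum fraction and skewness. The struck quark carries the fractions
\begin{equation}
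X_1=\frac{x+\xi}{1+\xi},\qquad X_2=\frac{x-\xi}{1-\xi}
\end{equation}
of the initial and final proton momenta. The variables called $x$ and $\zeta$ in Ref.~\cite{KD} are $X_1$ and $\zeta=2\xi/(1+\xi)$. We also use
\begin{equation}
r_i=1-X_i,\qquad u=\frac1{r_1}=1+U,\qquad v=\frac1{r_2}=1+V .
\end{equation}
Then $1-\zeta=v/u$, $1-x=2/(u+v)$, and
\begin{equation}
t=t_0-\frac uv\,\Delta_\perp^2,\qquad
t_0=-M^2\frac{(u-v)^2}{uv}=-4M^2\sinh^2\eta,\qquad \eta=\frac12\ln\frac uv .
\label{t0}
\end{equation}
The DGLAP region $|\xi|<x<1$ is the quadrant $U,V>0$. For $\xi>0$ the ERBL region $|x|<\xi$ has $U>0>V$.

A quark DD is a function on the triangle $T=\{y\ge0,\ z\ge0,\ \beta\equiv1-y-z\ge0\}$. With $\alpha=z-y$ we write its Radon transform as
\begin{equation}
\R f=\int_T dy\,dz\,\delta(1-uy-vz)\,f=(1-x)\int_T dy\,dz\,\delta(x-\beta-\alpha\xi)\,f .
\label{radon}
\end{equation}
Explicitly,
\begin{equation}
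\R f=r_1r_2\int_{s_0}^1 ds\,f\big(sr_1,(1-s)r_2\big),\qquad
s_0=\begin{cases}0&\text{(DGLAP)},\\[2pt] \dfrac{\zeta-X_1}{\zeta(1-X_1)}&\text{(ERBL)}.\end{cases}
\label{line}
\end{equation}
As in Ref.~\cite{HM}, a covariant extension of the proton GPDs is a pair of DDs such that
\begin{equation}
G_M\equiv(1-x)(H+E)=\R f_M,\qquad G_E\equiv E=\R f_E .
\label{ext}
\end{equation}
By Eq.~(\ref{radon}), the $x^n$ moments of $H+E$ and $E$ are then polynomials in $\xi$ of degree at most $n$ and $n+1$. They are even if the DDs are symmetric under $y\leftrightarrow z$. Terms concentrated on $\beta=0$, such as the $D$-term, are invisible in the DGLAP region. They remain free, and we do not include them.

The overlap representation \cite{overlap} reads, for two constituents and with $k'=k-r_2\Delta_\perp$,
\begin{align}
G_N\equiv G_M-\frac{r_1+r_2}{2}\,G_E&=\sqrt{r_1r_2}\int\frac{d^2k}{16\pi^3}\sum\psi^{\uparrow*}(X_2,k')\,\psi^{\uparrow}(X_1,k),\label{nonflip}\\
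\frac{\Delta^1-i\Delta^2}{2M\sqrt{1-\zeta}}\,G_E&=\int\frac{d^2k}{16\pi^3}\sum\psi^{\uparrow*}(X_2,k')\,\psi^{\downarrow}(X_1,k).\label{flip}
\end{align}
The sums run over the constituent helicities, and $G_N=(1-x)[H-\xi^2E/(1-\xi^2)]$.

\section{GPDs in the ERBL region}

In this section $t$ is fixed and $G(U,V)$ is given on the whole DGLAP quadrant, as in Refs.~\cite{chouika,muller}. We choose $\gamma>0$ and define
\begin{equation}
\|f\|^2=\int_T dy\,dz\,(yz)^{1-2\gamma}\beta^{4\gamma-1}|f|^2,\qquad
\|G\|^2=\int_0^\infty\! dU\,dV\,(UV)^{2\gamma-1}|G|^2 .
\end{equation}
For $\gamma<1$ the first norm is finite whenever $|f|\le{\rm const}\cdot\beta^{-\alpha_0}$ with $\alpha_0<2\gamma$, so Regge behavior is allowed. For $\|G\|<\infty$ we put
\begin{equation}
\widetilde G(a,b)=\int_0^\infty\! dU\,dV\,U^{a-1}V^{b-1}G(U,V),\qquad a=\gamma+i\tau_1,\quad b=\gamma+i\tau_2 .
\end{equation}
Mellin transforms are taken in the $L^2$ sense, and equalities hold almost everywhere. We write $B(a,b)=\Gamma(a)\Gamma(b)/\Gamma(a+b)$.

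\medskip\noindent{\bf Theorem 1.} {\it There is a DD with $\|f\|<\infty$ and $\R f=G$ in the DGLAP region if and only if
\begin{equation}
\int\frac{d^2\tau}{(2\pi)^2}\left|\frac{\widetilde G(a,b)}{B(a,b)}\right|^2<\infty .
\label{crit}
\end{equation}
This integral equals $\|f\|^2$. The DD is unique and is given by
\begin{equation}
f(y,z)=\int\frac{d^2\tau}{(2\pi)^2}\,\frac{y^{a-1}z^{b-1}}{\beta^{a+b}}\,\frac{\widetilde G(a,b)}{B(a,b)} .
\label{inv}
\end{equation}
If $\gamma<1/2$, the GPD in the ERBL region is}
\begin{equation}
\R f=\int\frac{d^2\tau}{(2\pi)^2}\left(\frac{\xi+x}{1-x}\right)^{-a}\left(\frac{\xi-x}{1-x}\right)^{-b}\frac{\sin\pi a}{\sin\pi(a+b)}\,\widetilde G(a,b).
\label{erbl}
\end{equation}

To prove this, we set $Y=y/\beta$ and $Z=z/\beta$. This maps the interior of $T$ onto the whole quadrant $Y,Z>0$. We have $dy\,dz=\beta^3dY\,dZ$ and $1-uy-vz=\beta(1-UY-VZ)$. With $g(Y,Z)=yz\,f(y,z)$ it follows that
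\begin{equation}
\R f=\int\frac{dY\,dZ}{YZ}\,\delta(1-UY-VZ)\,g,\qquad
\|f\|^2=\int\frac{dY\,dZ}{YZ}\,(YZ)^{-2\gamma}|g|^2 .
\end{equation}
By Plancherel's theorem, $f\mapsto\widetilde f=\int dY\,dZ\,Y^{-a-1}Z^{-b-1}g$ is unitary onto $L^2(d^2\tau/(2\pi)^2)$. For $U,V>0$,
\begin{equation}
\R f=\int_0^1\frac{ds}{s(1-s)}\;g\Big(\frac sU,\frac{1-s}{V}\Big).
\end{equation}
After multiplication by $(UV)^\gamma$, this is a convolution in $(\ln U,\ln V)$ of a square integrable function with the finite measure $[s(1-s)]^{\gamma-1}ds$. Therefore
\begin{equation}
\widetilde{\R f}(a,b)=B(a,b)\,\widetilde f(a,b).
\label{diag}
\end{equation}
The factor $B$ has no zeros for $\re a,\re b>0$. This proves the criterion, uniqueness and Eq.~(\ref{inv}).

For $V=-W<0$ we have instead
\begin{equation}
\R f=\int_1^\infty\frac{ds}{s(s-1)}\;g\Big(\frac sU,\frac{s-1}{W}\Big).
\end{equation}
The measure $[s(s-1)]^{\gamma-1}ds$ is finite for $\gamma<1/2$, so the Mellin transform in $(U,W)$ is $B(b,1-a-b)\widetilde f$. Euler's reflection formula gives $B(b,1-a-b)/B(a,b)=\sin\pi a/\sin\pi(a+b)$. This yields Eq.~(\ref{erbl}) and completes the proof.

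As a check, the algebraic pion model $G=30X_1X_2r_1r_2$ has $\widetilde G/B=30\,ab\,\Gamma(1-a)\Gamma(1-b)\Gamma(a+b)$. Dirichlet's integral identifies this as the transform of $f=30(1-2y-2z+6yz)$. With the Jacobian $dy\,dz=d\beta\,d\alpha/2$, this is the DD of Ref.~\cite{chouika2}.

The criterion is restrictive. By Stirling's formula, up to factors bounded above and below by powers of $1+|\tau|$,
\begin{equation}
|B(a,b)|\sim\exp\Big[-\frac\pi2\big(|\tau_1|+|\tau_2|-|\tau_1+\tau_2|\big)\Big].
\label{stirling}
\end{equation}
Thus $\widetilde G$ must fall exponentially when $\tau_1$ and $\tau_2$ have opposite signs. Smoothness of $G$ is not enough.

The same estimate fixes the stability of the inversion. Consider the DDs for which $(1+|\tau|)^{p}\widetilde f$ has $L^2$ norm at most one, with $p>0$. Among those with $\|\R f\|\le\epsilon$, as $\epsilon\to0$,
\begin{equation}
\sup\|f\|\asymp L^{-p},\qquad L=\ln(1/\epsilon).
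\end{equation}
For the upper bound we use $|B|\ge{\rm const}\cdot e^{-\pi|\tau|}$ and split the $\tau$ plane at $|\tau|=L/2\pi$. The two parts contribute $O(\sqrt\epsilon)$ and $O(L^{-p})$. For the lower bound we take $\widetilde f$ supported within unit distance of $\pm(L,-L)$, where $|B|\le\epsilon$.

\section{Analyticity of the light front wave functions}

We now combine covariance with positivity. The number of Fock components is arbitrary, and the GPDs enter only at the physical points $\Delta_\perp=0$. We fix $0<\theta\le\pi/2$ and make two assumptions.

(i) {\it Positivity.} In the DGLAP region
\begin{equation}
G_N\big|_{t=t_0}=\langle\Psi(X_2),\Psi(X_1)\rangle .
\label{gram}
\end{equation}
Here $\Psi$ is a continuous function from $(0,1)$ to a Hilbert space, and its norm grows at most like a power at the end points. The quark distribution is $q(X)=\|\Psi(X)\|^2/(1-X)$.

(ii) {\it Covariance and analyticity in $t$.} Equation (\ref{ext}) holds in the DGLAP region. For $j=M,E$, the function $f_j(y,z,-4M^2\sinh^2\eta)$ is holomorphic in the strip $|\im\eta|<\theta$. On each narrower closed strip it obeys
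\begin{equation}
|f_j|\le\rho(y,z)\,\beta^{-n}e^{n|\eta|}
\end{equation}
for some $n$ and some $\rho$ integrable on $T$.

Assumption (i) is the overlap representation \cite{overlap,pos}. The vector $\Psi(X)$ collects the LFWFs in which the struck quark has fraction $X$. In Eq.~(\ref{nonflip}) it is $\sqrt{1-X}\,\psi^\uparrow(X,\cdot)$. The strip in (ii) is mapped into the $t$ plane cut along $[t_*,\infty)$, where
\begin{equation}
t_*=4M^2\sin^2\theta .
\end{equation}
So (ii) asks for the analyticity of a dispersion relation with threshold $t_*$.

\medskip\noindent{\bf Theorem 2.} {\it Under (i) and (ii), $\Psi(X)$ and $q(X)$ extend holomorphically to}
\begin{equation}
\Omega_\theta=\Big\{X\in\mathbb C\setminus\{0,1\}:\ \frac2\pi\,|\arg X|+\frac1\theta\,|\arg(1-X)|<1\Big\}.
\label{domain}
\end{equation}

We shall bound a Fourier transform of $\Psi$ by writing its squared norm in terms of the DDs. Reading the regularity of a vector from its two point function is a familiar device in field theory \cite{SVW}. The suitable variable here is
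\begin{equation}
h(u)=\frac2\pi\ln(u-1)+\omega\ln u,\qquad \omega=\frac1\theta-\frac2\pi\ge0 ,
\end{equation}
which maps $(1,\infty)$ increasingly onto $\mathbb R$. We write $h_1=h(u)$, $h_2=h(v)$ and $\chi=h_1-h_2$.

{\it Step 1: the lines through a point.} Fix $(y,z)$ in the interior of $T$. The solutions of $uy+vz=1$ are $u=w/y$, $v=(1-w)/z$. The DGLAP lines correspond to $y<w<1-z$, and $\chi(w)$ maps this interval increasingly onto $\mathbb R$. The function $\chi(w)$ is holomorphic in the upper half plane, with
\begin{equation}
\frac{d\chi}{dw}=\frac{2\beta/\pi}{(w-y)(1-z-w)}+\frac{\omega}{w(1-w)} .
\end{equation}
For $\omega=0$ this has no zero. For $\omega>0$ its zeros are those of the quadratic $(2\beta/\pi)w(1-w)+\omega(w-y)(1-z-w)$. The quadratic is negative at $w=0$ and $w=1$ and positive at $w=y$, so both zeros are real.

At every boundary point of the half plane, including infinity, either $|\re\chi|\to\infty$ or $\im\chi$ tends to $0$, $2$ or $2+\pi\omega$. Hence $\chi(w)$ is a proper, locally invertible map over the strip $0<\im\chi<2$, that is, a covering. The strip is simply connected, so the sheet adjoining $(y,1-z)$ gives a holomorphic inverse $w(\chi)$. By Schwarz reflection $w(\chi)$ is holomorphic for $|\im\chi|<2$, and $\im w$ has the sign of $\im\chi$.

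{\it Step 2: uniform bounds.} Fix $0<\kappa<1$. The four functions
\begin{equation}
\ln u,\qquad\ln(u-1),\qquad\ln v,\qquad\ln(v-1)
\label{logs}
\end{equation}
are holomorphic in $|\im\chi|<2$, and their imaginary parts are bounded by $\pi$. By the gradient estimate for bounded harmonic functions, their derivatives on $|\im\chi|\le2\kappa$ are bounded by a constant independent of $(y,z)$.

For $\im\chi\ge0$ we have $\arg(u-1)\ge\arg u\ge0$, so that $\im h_1\ge\arg u/\theta$. In the same way $-\im h_2\ge-\arg v/\theta\ge0$. Adding the two, and using reflection for $\im\chi<0$, we find
\begin{equation}
|\im\eta|\le\frac\theta2\,|\im\chi|\le\kappa\theta .
\end{equation}
Thus $\eta$ stays in a strip where (ii) applies.

{\it Step 3: shifting the contour.} Regard $\Psi$ as a function of $h$ and let
\begin{equation}
\Phi(\tau)=\int_{-\infty}^\infty dh\,e^{i\tau h-h^2}\,\Psi .
\end{equation}
The integral converges by (i). Equations (\ref{gram}), (\ref{ext}) and (\ref{radon}) give
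\begin{equation}
\|\Phi(\tau)\|^2=\int_T dy\,dz\int_{-\infty}^\infty d\chi\;e^{i\tau\chi}\,Q,\qquad
Q=e^{-h_1^2-h_2^2}\,J\,\Big[f_M-\frac{u+v}{2uv}f_E\Big]_{t=t_0},
\label{norm}
\end{equation}
where $J=[y/h'(u)+z/h'(v)]^{-1}$ comes from the delta function. Differentiating $uy+vz=1$ and $h_1-h_2=\chi$, we obtain
\begin{equation}
(y+z)\,J=h'(v)\frac{dh_1}{d\chi}-h'(u)\frac{dh_2}{d\chi}.
\label{jac}
\end{equation}
Hence $Q$ is holomorphic in $|\im\chi|<2$.

For real $\chi$ put $\Lambda=1+|h_1|+|h_2|$. The logarithms (\ref{logs}) are $O(\Lambda)$. The relation $uy+vz=1$ gives
\begin{equation}
\frac1{y+z}\le\max(u,v),\qquad \beta\ge(y+z)\min(u-1,v-1).
\end{equation}
So $1/(y+z)$, $1/\beta$, $h'(u)$, $h'(v)$ and $e^{|\eta|}$ are all at most $e^{O(\Lambda)}$. By Step 2, moving $\chi$ vertically by at most $2\kappa$ changes the logarithms by a bounded amount. Using (ii) and Eq.~(\ref{jac}), we get on $|\im\chi|\le2\kappa$
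\begin{equation}
|Q|\le\rho(y,z)\Big[e^{-h_1^2-h_2^2+c_1\Lambda}\Big]_{\re\chi}\le c_2\,\rho(y,z)\,e^{-(\re\chi)^2/4},
\end{equation}
with $c_1$ and $c_2$ independent of $(y,z)$. This justifies the order of integration in Eq.~(\ref{norm}). It also allows us to move the contour to $\im\chi=2\kappa\,{\rm sign}\,\tau$, which gives
\begin{equation}
\|\Phi(\tau)\|\le{\rm const}\cdot e^{-\kappa|\tau|}\qquad\text{for every }\kappa<1 .
\end{equation}

By Fourier inversion, $\Psi$ is holomorphic in $|\im h|<1$. In terms of $X=1-1/u$ we have $h=(2/\pi)\ln X-(1/\theta)\ln(1-X)$, so this condition defines $\Omega_\theta$. Finally, $\langle\Psi(\bar X),\Psi(X)\rangle/(1-X)$ is a holomorphic extension of $q$. This proves the theorem.

Two examples, both with $f_E=0$, limit any enlargement of the domain. They use the functions
\begin{equation}
A(X)=m^2(1-X)+\lambda^2X-M^2X(1-X),\quad
S=\frac{k^2+A(X)}{1-X},\quad D=A(\beta)-t\,yz .
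\label{ASD}
\end{equation}

First, let $X_0$ be any point with $|\arg(1-X_0)|=\theta$. Choose $m=M|X_0|$ and $\lambda=M|1-X_0|$, so that $A(X)=M^2(X-X_0)(X-\bar X_0)$. By Eq.~(\ref{master}) below, $f_M=2yz/D^3$ satisfies (i) with $\Psi=S^{-2}\in L^2(d^2k/\pi)$. Since $A(\beta)\ge M^2(1-\beta)^2\sin^2\theta\ge t_*\,yz$, we have $D=A(\beta)(1-t/t_c)$ with $t_c\ge t_*$. This is bounded away from zero on every narrower strip, so (ii) holds. But $q=(1-X)^3/(3A^3)$ has a pole at $X_0$.

Second, let $c$ be non real with $\re c<1$, and take the bounded DD $f_M=\re\,(1-cy-\bar cz)^{-2}$. Equation (\ref{line}) gives $G_N=\re\,[(u-c)(v-\bar c)]^{-1}$, which is of the form (\ref{gram}). Now $q$ has a pole at $X=1-1/c$. This can be any non real point with $|X-\frac12|>\frac12$.

No domain valid under (i) and (ii) can therefore reach beyond the intersection of the wedge $|\arg(1-X)|<\theta$ with the disc $|X-\frac12|<\frac12$. The domain $\Omega_\theta$ has the same opening angles as this intersection at both end points. For $\theta=\pi/2$ it is the whole disc, and is then optimal.

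With the two pion threshold $t_*=4m_\pi^2$, the theorem gives $\theta=\arcsin(m_\pi/M)\simeq0.15$ for the proton and the whole disc for the pion. It also excludes models. Suppose that a non zero $q$ has a kink, or vanishes on an interval as it does with a sharp cutoff on the invariant mass of massive constituents. Then the overlap has no extension obeying (ii), however the ERBL region is filled.

\section{GPDs in the simulated model}

The model of Ref.~\cite{KD} has a fermion of mass $m>0$ and a vector boson of mass $\lambda>0$, with $M<m+\lambda$. Then $A>0$ on $[0,1]$, and $D>0$ on $T$ for $t\le0$. With $k_\pm=k^1\pm ik^2$, the non vanishing LFWFs are
\begin{gather}
\psi^\uparrow_{+\frac12+1}=\frac{\sqrt2\,k_-\varphi}{X(1-X)},\qquad
\psi^\uparrow_{+\frac12-1}=-\frac{\sqrt2\,k_+\varphi}{1-X},\qquad
\psi^\uparrow_{-\frac12+1}=\psi^\downarrow_{+\frac12-1}=\sqrt2\Big(\frac mX-M\Big)\varphi,\nonumber\\
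\psi^\downarrow_{-\frac12+1}=\frac{\sqrt2\,k_-\varphi}{1-X},\qquad
\psi^\downarrow_{-\frac12-1}=-\frac{\sqrt2\,k_+\varphi}{X(1-X)},\qquad
\varphi=\frac{eX^2}{\sqrt{1-X}\,S^2}.
\end{gather}
We evaluate the overlaps directly from these functions. The indices 1 and 2 refer to $(X_1,k)$ and $(X_2,k')$. Apart from a term in $k\times k'$, which integrates to zero, the helicity sums in Eqs.~(\ref{nonflip}) and (\ref{flip}) are
\begin{gather}
\frac{2\varphi_1\varphi_2}{X_1X_2}\Big[uv\,(1+X_1X_2)\,k\cdot k'+\mu_1\mu_2\Big],\qquad
2\varphi_1\varphi_2\Big[\frac{u\,\mu_2\,k_-}{X_2}-\frac{v\,\mu_1\,k'_-}{X_1}\Big],
\end{gather}
where $\mu_i=m-MX_i$.

We combine the denominators with Feynman parameters on the line $uy+vz=1$, which gives $S_1^{-2}S_2^{-2}=\R[6yz\,(yS_1+zS_2)^{-4}]$. On this line the shift $k=\ell+z\Delta_\perp$ and Eq.~(\ref{t0}) give $k'=\ell-(u/v)y\Delta_\perp$ and $yS_1+zS_2=\ell^2+D$. Hence
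\begin{equation}
\int\frac{d^2k}{\pi}\,\frac{\{1,\ k,\ k',\ k\cdot k'\}}{S_1^2S_2^2}
=\R\Big[\frac{2yz}{D^3}\Big\{1,\ z\Delta_\perp,\ -\frac uv\,y\Delta_\perp,\ \frac D2+(t-t_0)yz\Big\}\Big].
\label{master}
\end{equation}
With $C=e^2/8\pi^2$, the GPDs in the DGLAP region are
\begin{align}
G_E={}&4MC\,X_1X_2\,uv\Big\{X_2\mu_1\,\R\Big[\frac{y^2z}{D^3}\Big]+X_1\mu_2\,\R\Big[\frac{yz^2}{D^3}\Big]\Big\},\label{GE}\\
G_N={}&C\,X_1X_2\Big\{(1+X_1X_2)\Big(uv\,\R\Big[\frac{yz}{D^2}+\frac{2t\,y^2z^2}{D^3}\Big]+2M^2(u-v)^2\,\R\Big[\frac{y^2z^2}{D^3}\Big]\Big)\nonumber\\
&\qquad\qquad+2\mu_1\mu_2\,\R\Big[\frac{yz}{D^3}\Big]\Big\}.\label{GN}
\end{align}

These are not yet of the form (\ref{ext}), because the prefactors depend on $x$ and $\xi$. We absorb the prefactors with the following operators on smooth functions on $T$:
\begin{gather}
\hat r_1g=(1+y\partial_y+z\partial_z)\int_0^y dy'\,g(y',z),\qquad
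\hat r_2g=(1+y\partial_y+z\partial_z)\int_0^z dz'\,g(y,z'),\nonumber\\
\hat Ig=\int_0^1ds\,s(1-s)\,g(sy,sz).
\end{gather}
In the DGLAP region they satisfy
\begin{equation}
r_i\,\R g=\R[\hat r_ig],\qquad uv\,\R g=\R[\hat I\partial_y\partial_zg],\qquad
(u-v)^2\,\R g=\R[\hat I(\partial_y-\partial_z)^2g].
\label{rules}
\end{equation}
The second rule requires $g/(yz)$ to be smooth, and the third requires $g/(yz)^2$ to be smooth. For monomials the rules follow from
\begin{equation}
\R[y^jz^l]=\frac{j!\,l!}{(j+l+1)!}\,r_1^{j+1}r_2^{l+1},
\label{mono}
\end{equation}
since $\hat r_1y^jz^l=\frac{j+l+2}{j+1}y^{j+1}z^l$ and $\hat I$ divides a monomial of degree $d$ by $(d+2)(d+3)$. The general case follows because polynomials are dense in $C^2(T)$, on which both sides are continuous.

With $\hat X_i=1-\hat r_i$ and $\hat\mu_i=m-M\hat X_i$, the DDs of the model are therefore
\begin{align}
f_E={}&4MC\,\hat X_1\hat X_2\Big\{\hat X_2\hat\mu_1\,\hat I\partial_y\partial_z\frac{y^2z}{D^3}+\hat X_1\hat\mu_2\,\hat I\partial_y\partial_z\frac{yz^2}{D^3}\Big\},\label{fE}\\
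f_M={}&C\,\hat X_1\hat X_2\Big\{(1+\hat X_1\hat X_2)\,\hat I\Big[\partial_y\partial_z\Big(\frac{yz}{D^2}+\frac{2t\,y^2z^2}{D^3}\Big)+2M^2(\partial_y-\partial_z)^2\frac{y^2z^2}{D^3}\Big]\nonumber\\
&\qquad\qquad+2\hat\mu_1\hat\mu_2\frac{yz}{D^3}\Big\}+\frac{\hat r_1+\hat r_2}{2}\,f_E .\label{fM}
\end{align}
They are real analytic on the closed triangle. By Theorem 1 they are unique, and hence symmetric under $y\leftrightarrow z$. Inserted into Eqs.~(\ref{line}) and (\ref{ext}), they give $H$ and $E$ for all $-\xi\le x<1$ and $t\le0$. These GPDs equal the LFWF overlaps in the DGLAP region, are continuous at $x=\pm\xi$, and satisfy polynomiality for every moment.

The ERBL part is not zero. By Eq.~(\ref{line}), $\R f/r_2\to\int_0^{r_1}dy\,f(y,0)$ as $r_2\to0$. Equations (\ref{GE}) and (\ref{GN}) give, with $A=A(1-sr_1)$,
\begin{align}
\frac{G_E}{r_2}&\to4MC\,X_1\mu_1r_1^2\int_0^1ds\,\frac{s^2(1-s)}{A^3},\nonumber\\
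\frac{G_N}{r_2}&\to C\,X_1(1+X_1)\int_0^1ds\Big[\frac{r_1s(1-s)}{A^2}+\frac{2M^2r_1^3s^2(1-s)^2}{A^3}\Big].
\end{align}
Each limit is $X_1$ times a function which is positive at $X_1=0$. Differentiating in $r_1$ at $r_1=1$, we find $f_E(1,0)<0$ and $f_M(1,0)<0$. In the ERBL region Eq.~(\ref{line}) then gives
\begin{equation}
G_j=\frac{X_1}{\zeta}\,f_j(1,0)+O(X_1^2)<0\qquad(X_1\to0^+,\ j=E,M).
\label{neg}
\end{equation}
At fixed $\zeta$ and $t$, the $G_j$ are analytic on $0\le X_1\le\zeta$. So $E$ and $H+E$ have only finitely many zeros there.

The size of this contribution is seen in the limit $\lambda=m$ and $M^2,|t|\ll m^2$, where $D\to m^2$. In units of $MC/(3m^5)$, Eqs.~(\ref{GE}) and (\ref{mono}) give
\begin{gather}
E\big|_{x>\xi}=\frac{2x(x^2-\xi^2)(1-x)^3}{(1-\xi^2)^3},\qquad
\int_\xi^1dx\,E=\frac{(1-\xi)^2(1+5\xi+8\xi^2)}{70\,(1+\xi)^3},\nonumber\\
f_E=2(y+z)-3(y^2+z^2)-24yz+36yz(y+z)-60y^2z^2 .
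\end{gather}
The full integral of $E$ is the Pauli form factor, which equals $1/70$ for every $\xi$. The ERBL region must therefore supply the fraction
\begin{equation}
\frac{4\xi^2(1+3\xi-2\xi^2)}{(1+\xi)^3}
\end{equation}
of it. This is one third at $\zeta=1/2$. A $D$-term is odd in $x$ and cannot change this number.

\section{GPDs in position space}

Following Refs.~\cite{optics,KD}, we fix $X=X_1$ and $t<0$ and define, for $F=H$, $E$ or $H+E$,
\begin{equation}
{\mathcal F}(X,\sigma,t)=\frac1{2\pi}\int_0^{\zeta_{max}}d\zeta\,e^{i\sigma\zeta}F(\zeta),\qquad
\zeta_{max}=\frac{-t}{2M^2}\Big(\sqrt{1-\frac{4M^2}{t}}-1\Big).
\end{equation}
For $X<\zeta_{max}$ the integral runs through the ERBL region, where the integrand is now known.

By Eq.~(\ref{line}), $F(\zeta)$ is continuous, and it is smooth on either side of $\zeta=X$. Let $F_0=F(0)$ and $F_1=F(\zeta_{max})$. Let $\delta F'=F'(X+0)-F'(X-0)$ if $X<\zeta_{max}$, and $\delta F'=0$ otherwise. Integration by parts gives
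\begin{equation}
2\pi{\mathcal F}=\frac{F_1e^{i\sigma\zeta_{max}}-F_0}{i\sigma}
+\frac{F'(\zeta_{max})e^{i\sigma\zeta_{max}}-F'(0)-\delta F'\,e^{i\sigma X}}{\sigma^2}+O(|\sigma|^{-3}),
\end{equation}
and therefore
\begin{equation}
|2\pi\sigma{\mathcal F}|^2=F_0^2+F_1^2-2F_0F_1\cos(\sigma\zeta_{max})+O(|\sigma|^{-1}).
\end{equation}
At large $|\sigma|$ the fringes have spacing $2\pi/\zeta_{max}$ and contrast $2|F_0F_1|/(F_0^2+F_1^2)$.

For $X<\zeta_{max}$ the completion changes the pattern at leading order. The overlaps (\ref{GE}) and (\ref{GN}) vanish at $\zeta=X$. If the ERBL region is set to zero, then $F_1=0$, and only fringes of spacing $2\pi/X$ remain, suppressed by a further power of $\sigma$.

In the completed model, take $F=E$ and $M\le m$, as in Ref.~\cite{KD}. Then $F_0>0$ by Eq.~(\ref{GE}), and $F_1\ne0$ for all but finitely many $X$. The fringes of spacing $2\pi/\zeta_{max}$ are thus present at leading order. For small $X$, Eq.~(\ref{neg}) gives $F_0F_1<0$. The minima of the leading term then lie at odd multiples of $\pi/\zeta_{max}$, half a period away from those of a uniform slit.

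In transverse position space, Theorem 2 has a model independent consequence. At zero skewness, the variable conjugate to $k$ in the Fock space vector $\Psi(X)$ is $b_\perp/(1-X)$, the distance between the quark and the spectators \cite{impact}. A bounded function $\phi$ of this distance is a bounded operator which does not depend on $X$. The impact parameter density therefore satisfies
\begin{equation}
\int d^2b_\perp\,\phi\Big(\frac{b_\perp}{1-X}\Big)\,q(X,b_\perp)=\frac{\langle\Psi(\bar X),\phi\,\Psi(X)\rangle}{1-X},
\end{equation}
and every such average is holomorphic in $\Omega_\theta$.

\section{Conclusions}

In the variables $(x\pm\xi)/(1-x)$, a double Mellin transform diagonalizes the DGLAP Radon transform. A DD of finite weighted $L^2$ norm exists exactly when Eq.~(\ref{crit}) holds. For $\gamma<1/2$ the ERBL region then follows from the multiplier $\sin\pi a/\sin\pi(a+b)$. The inversion is logarithmically stable, and this rate cannot be improved. Terms concentrated on $\beta=0$ remain undetermined, as they must.

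Positivity, covariance and analyticity in $t$ make the LFWFs and the quark distribution holomorphic in $\Omega_\theta$. The opening angle at $X=1$ is set by the $t$ channel threshold. These properties are hypotheses of the theorem, and we have not derived them for renormalized QCD distributions.

For the simulated proton model, Eqs.~(\ref{fE}) and (\ref{fM}) extend the GPDs of Ref.~\cite{KD} to all $x$ with exact polynomiality. The ERBL part carries a substantial share of the Pauli form factor in the limit that we evaluated. It also determines the leading diffraction fringes for $X<\zeta_{max}$.

\end{document}
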